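# Sharp Paley–Wiener theorems for compact symmetric spaces and their limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ólafsson and Wolf gave a sufficient condition for restriction of invariant Paley–Wiener functions to be surjective. They used it to construct an injective spherical transform for functions of small support on direct limits of compact symmetric spaces. We determine the exact range of restriction for every finite group, subspace and invariant convex body. We then prove a Paley–Wiener theorem on compact symmetric spaces, and for all Heckman–Opdam polynomials with nonnegative multiplicities, with no smallness assumption. The holomorphic extension is unique exactly up to the injectivity radius, which answers a question of Ólafsson and Schlichtkrull. It follows that the transform on the limit is a topological isomorphism up to and including that radius.

## 1. Introduction

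Let $V$ be a Euclidean space, identified with its dual. Its inner product is extended bilinearly to $V_{\mathbb C}$. A *body* is a compact convex set $D$ with $0$ in its interior, and $B_r$ is the closed ball of radius $r$. Put $h_D(\eta)=\max_{x\in D}\langle x,\eta\rangle$ and

$$\|F\|_{N,D}=\sup_{\lambda\in V_{\mathbb C}}(1+|\lambda|)^Ne^{-h_D(\operatorname{Im}\lambda)}|F(\lambda)|\qquad(N\in\mathbb Z).$$

Let $PW_D$ be the Fréchet space of entire functions for which all these norms are finite. The transform $\hat g(\lambda)=\int g(x)e^{-i\langle\lambda,x\rangle}dx$ identifies the smooth functions supported in $D$ with $PW_D$. By dilation, those supported in $\operatorname{int}D$ are dense, and the same holds for invariant functions. A superscript group denotes invariants, and $c$ denotes constants that may change.

### Previous results

**Restriction.** Let $G$ and $H$ be Weyl groups on $V$ and on a subspace $E$, with $H$ induced by the stabilizer of $E$ in $G$. Using theorems of Cowling and Raïs, Ólafsson and Wolf [OW1, Theorem 1.6] proved that $\mathbb C[V]^G|_E=\mathbb C[E]^H$ implies the same equality for the Paley–Wiener spaces of balls. Their work was published as [OW2, OW3]. Douglass and Röhrle [DR] classified the flats of Coxeter arrangements that satisfy the polynomial condition.

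**Compact symmetric spaces.** Ólafsson and Schlichtkrull [OS, Theorem 4.2] proved that on $M=U/K$ the spherical transform is a bijection from invariant functions supported in a ball of radius $r$ onto $PW_{B_r}^W$, for sufficiently small $r$. In [OS, Remark 4.3] they expect this to hold up to the injectivity radius $R$, and leave that open. Their proof gives existence of the holomorphic extension for $r<R/2$ in the simply connected case. It gives uniqueness for $r<\min_j\pi/|\omega_j|$, where the $\omega_j$ are the fundamental spherical weights.

Earlier work covered rank one (Koornwinder), groups (Gonzalez), complex Grassmannians (Camporesi) and even multiplicities [BOP]; see the introduction of [OS], which also notes that its method does not extend to general multiplicities. Ho and Ólafsson [HO] doubled the domain of the underlying hypergeometric estimate and treated line bundles, again for small supports.

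**Limits.** The "Infinite dimensional Paley–Wiener Theorem II" of [OW1, §7] states that the limit transform is injective, for radii below a bound that is at most $R/2$. The uniqueness radius $\min_j\pi/|\omega_j|$ tends to zero as the rank grows. So in infinite rank, [OS] does not provide an isomorphism for any fixed $r>0$.

### New results

**Theorem 1 (exact range of restriction).** *Let $G\subset O(V)$ be any finite group, $E\subset V$ any subspace, and $D$ a $G$-invariant body. Let $D'$ be the orthogonal projection of $D$ to $E$, and put $\mathcal A=\mathbb C[V]^G|_E$. Then*

$$PW_D^G|_{E_{\mathbb C}}=\{f\in PW_{D'}:\text{ every homogeneous Taylor term of } f\text{ at }0\text{ lies in }\mathcal A\}.$$

*In particular, for a finite group $H\subset O(E)$, this range equals $PW_{D'}^H$ if and only if $\mathcal A=\mathbb C[E]^H$.*

For the second theorem, fix the following data:

- a crystallographic root system $\mathcal R$, possibly nonreduced, spanning a Euclidean space $\mathfrak a$, with Weyl group $W$ and a choice of positive roots;
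- $W$-invariant multiplicities $k_\alpha\ge0$;
- a lattice $\Gamma$ with $2\pi\alpha^\vee\in\Gamma$ and $\langle\alpha,\Gamma\rangle\subset2\pi\mathbb Z$ for all $\alpha\in\mathcal R$, where $\alpha^\vee=2\alpha/|\alpha|^2$.

Let $\operatorname{Exp}:\mathfrak a\to T=\mathfrak a/\Gamma$ be the quotient map. Let $\Lambda=\{\mu:\langle\mu,\Gamma\rangle\subset2\pi\mathbb Z\}$, and let $\Lambda^+$ be its dominant part. Put

$$\rho=\tfrac12\sum_{\alpha>0}k_\alpha\alpha,\qquad \delta(x)=\prod_{\alpha>0}\Big|\sin\frac{\langle\alpha,x\rangle}2\Big|^{2k_\alpha},$$

and scale $dx$ so that $\int_T\delta\,dx=1$. The Heckman–Opdam polynomials $\psi_\mu$ ($\mu\in\Lambda^+$), normalized by $\psi_\mu(0)=1$, form an orthogonal basis of $L^2(T,\delta)^W$. Define

$$\tilde f(\mu)=\int_Tf\,\overline{\psi_\mu}\,\delta\,dx,\qquad SF=\sum_{\mu\in\Lambda^+}F(\mu+\rho)\frac{\psi_\mu}{\|\psi_\mu\|_2^2}.$$

Thus $SF=f$ means that $F(\mu+\rho)=\tilde f(\mu)$ for all $\mu$. For a $W$-invariant body $D$, let $\mathcal C_D$ be the space of $f\in C^\infty(T)^W$ that are flat (vanish to infinite order) at every point outside $\operatorname{Exp}(\operatorname{int}D)$.

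**Theorem 2 (global Paley–Wiener theorem).** *Let $D$ be a $W$-invariant body of any size.*

*(a) $S$ maps $PW_D^W$ continuously onto $\mathcal C_D$.*

*(b) This map is injective if and only if $\operatorname{Exp}$ is injective on $\operatorname{int}D$. It is then a topological isomorphism.*

**Corollary 3.** *Let $M=U/K$ be any symmetric space of compact type, with origin $o$ and injectivity radius $R$. For every $r>0$, $S$ maps $PW^W_{B_r}$ onto the smooth $K$-invariant functions that are flat on $\{\operatorname{dist}(o,\cdot)\ge r\}$. It is an isomorphism if and only if $r\le R$. For $r<R$, its image is the space of smooth $K$-invariant functions supported in the closed ball of radius $r$.*

Now let $M_n$ be symmetric spaces of compact type with isometrically nested Cartan subspaces $\mathfrak a_1\subset\mathfrak a_2\subset\cdots$. Let $G_n\supset W_n$ be finite orthogonal groups preserving the roots, multiplicities and lattices, and suppose that

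$$\mathbb C[\mathfrak a_{n+1}]^{G_{n+1}}|_{\mathfrak a_n}=\mathbb C[\mathfrak a_n]^{G_n}.\tag{1}$$

Call the sequence *standard* if the $M_n$ are irreducible and simply connected, their root systems have a fixed classical type in the usual coordinates with a common scale, and the inclusions add zero coordinates, possibly none. If the rank grows, we start at rank at least 2. In a standard sequence, $G_n$ consists of the permutations in type $A$ and of all signed permutations otherwise. Then (1) holds by [OW1, §§2–3]. All thirteen limits listed in [OW1, §7] are limits of standard sequences.

**Theorem 4 (the limit transform is an isomorphism).** *Let $D_n$ be $G_n$-invariant bodies such that $D_{n+1}$ projects onto $D_n$ and $\operatorname{Exp}$ is injective on each $\operatorname{int}D_n$. Then the Ólafsson–Wolf maps*

$$\mathcal C_{D_{n+1}}^{G_{n+1}}\to\mathcal C_{D_n}^{G_n},\qquad f\mapsto S_n\big((S_{n+1}^{-1}f)|_{\mathfrak a_{n,\mathbb C}}\big),$$

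*are well defined and surjective. The spherical transform*

$$(S_n^{-1})_n:\ \varprojlim\mathcal C_{D_n}^{G_n}\longrightarrow\varprojlim PW_{D_n}^{G_n}$$

*is a topological isomorphism, and both limits project onto every finite level.*

*For a standard sequence the injectivity radius $R$ is constant, and the theorem applies to $D_n=B_r$ for all $0<r\le R$. For $r>R$, no $S_n$ is injective on $PW_{B_r}^{W_n}$. For a standard sequence the theorem also applies to the spaces of all invariant functions flat on the cut locus.*

Theorems 1 and 2 both describe the restrictions of invariant Paley–Wiener functions to a subset of $V$: a subspace in one case, and $\rho+\Lambda^+$ in the other. In each case we first extend with a polynomial loss. The next lemma removes that loss without enlarging $D$.

## 2. A lifting lemma

For $Z\subset V$, let $\mathfrak s(Z)$ be the Fréchet space of functions $y$ on $Z$ for which all the norms $|y|_a=\sup_Z(1+|\lambda|)^a|y(\lambda)|$ are finite. Write $\varepsilon_j=2^{-j}$.

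**Lemma 5.** *Let $G\subset O(V)$ be finite and $D$ a $G$-invariant body. Let $\mathcal Y\subset\mathfrak s(Z)$ be a closed subspace containing $PW_D^G|_Z$. For $\frac12\le t<1$, let $\mathcal Y_t\subset\mathcal Y$ be subspaces stable under multiplication by $\langle\lambda,\lambda\rangle$. Assume:*

*(i) There are $b,c\ge0$, independent of $t$, such that each $y\in\mathcal Y_t$ has a $G$-invariant entire extension $F$ with $\|F\|_{-b,tD}\le c|y|_b$.*

*(ii) For all integers $a,\ell\ge1$ there is a continuous seminorm $p$ such that each $y\in\mathcal Y$ is a convergent sum $\sum_{j\ge2}y_j$, with $y_j\in\mathcal Y_{1-2\varepsilon_j}$ and $|y_j|_a\le\varepsilon_j^\ell\,p(y)$.*

*Then $PW_D^G|_Z=\mathcal Y$.*

*Proof.* We may take $b$ to be an integer. Fix $N\ge0$, and choose $m$ with $2m>N+b+\dim V$. The standard radial fundamental solution of $(-\Delta)^m$ is of class $C^{N+b}$ and is smooth away from $0$. Multiply it by a radial cutoff supported in $D$ and equal to $1$ near $0$. Taking Fourier transforms gives $O(V)$-invariant entire functions $A_0,A_1$ with

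$$1=A_0(\lambda)+\langle\lambda,\lambda\rangle^mA_1(\lambda),\qquad\|A_i\|_{N+b,D}<\infty.$$

Decompose $y\in\mathcal Y$ by (ii), with $a=b+2m$ and $\ell=N+b+1$. Let $F_j$ and $F_j'$ be the extensions of $y_j$ and $\langle\lambda,\lambda\rangle^my_j$ given by (i). Then

$$H_j(\lambda)=A_0(\varepsilon_j\lambda)F_j(\lambda)+\varepsilon_j^{2m}A_1(\varepsilon_j\lambda)F_j'(\lambda)$$

is a $G$-invariant extension of $y_j$. Since $1+\varepsilon_j|\lambda|\ge\varepsilon_j(1+|\lambda|)$,

$$\|H_j\|_{N,(1-\varepsilon_j)D}\le c\,\varepsilon_j^{-N-b}|y_j|_{b+2m}\le c\,\varepsilon_j\,p(y).$$

Let $\chi\ge0$ be smooth, radial and supported in $D$, with integral $1$. For $0<\eta\le\varepsilon_J$, the function

$$H(\lambda)=\hat\chi(\eta\lambda)\sum_{j\le J}H_j(\lambda)$$

belongs to $PW_D^G$. It satisfies $\|H\|_{N,D}\le c\,p(y)$, with $c$ independent of $J$, $\eta$ and $y$. Letting $\eta\to0$ and then $J\to\infty$ gives $H|_Z\to y$ in $\mathfrak s(Z)$.

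As $N$ was arbitrary, the continuous restriction map $PW_D^G\to\mathcal Y$ sends every neighborhood of $0$ to a set whose closure is a neighborhood of $0$. Such a map between Fréchet spaces is onto. This is the successive approximation step in the proof of the open mapping theorem [Ru, 2.11]. ∎

## 3. Proof of Theorem 1

We use three standard results. Let $\phi$ be plurisubharmonic and globally Lipschitz on $V_{\mathbb C}$, and write $[u]_s^2=\int|u|^2e^{-\phi}(1+|z|^2)^{-s}$, integrated over the domain of $u$.

- **Extension** [Hö, Theorem 4.4.3]. A holomorphic function $u$ on a complex subspace of codimension $s$, with $[u]_0<\infty$, has an entire extension $v$ with $[v]_{3s}\le c[u]_0$.
- **Division** (Ehrenpreis, Malgrange, Palamodov; [Hö, Theorem 7.6.11]). For a polynomial matrix $P$ there are $s,c$ with the following property. If $u$ is an entire vector with $[Pu]_0<\infty$, there is an entire vector $v$ with $Pv=Pu$ and $[v]_s\le c[Pu]_0$.
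- **Closed range.** The range of $P$ on entire vectors is closed under locally uniform convergence. This follows from Cartan's theorem on closure of modules and his Theorem B.

We take $\phi=2h_D(\operatorname{Im}z)+a\log(1+|z|^2)$ with $a$ large. By the mean value inequality, extension and division then hold for the norms $\|\cdot\|_{-N,D}$, $N\ge0$, with a finite increase of $N$.

Let $\mathcal Y$ be the right side of the formula in Theorem 1. It contains the left side, because $h_{D'}=h_D|_E$ and the Taylor terms of an invariant function are invariant. By Fourier inversion, the norms $|\cdot|_a$ on $Z=E$ define the topology of $PW_{D'}$. So $\mathcal Y$ is a closed subspace of $\mathfrak s(E)$. The spaces $\mathcal Y_t=\mathcal Y\cap PW_{tD'}$ are stable under multiplication by $\langle\lambda,\lambda\rangle\in\mathcal A$. We verify the hypotheses of Lemma 5.

**(i)** Extend $f\in\mathcal Y$ to an entire function $f^\sharp$ on $V_{\mathbb C}$ with $\|f^\sharp\|_{-b_0,D}\le c\|f\|_{0,D'}$. Let $L_1,\dots,L_s$ be linear forms defining $E$. Consider the system

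$$\Psi(\lambda)+\sum_{i=1}^sL_i(g\lambda)\Psi_{g,i}(\lambda)=f^\sharp(g\lambda)\qquad(g\in G)\tag{2}$$

in the unknowns $\Psi$ and $\Psi_{g,i}$.

Every Taylor polynomial of $f^\sharp$ agrees on $E$ with an invariant polynomial, so it differs from that polynomial by an element of the ideal $(L_1,\dots,L_s)$. Hence (2) has a polynomial solution when $f^\sharp$ is replaced by a Taylor polynomial. By closed range, (2) itself has an entire solution. By division and the $G$-invariance of $h_D$, it has one with

$$\|\Psi\|_{-b,D}\le c\|f\|_{0,D'}\le c'|f|_b,$$

for a fixed sufficiently large $b$.

Equation (2) gives $\Psi(g^{-1}\lambda)=f(\lambda)$ for $\lambda\in E_{\mathbb C}$ and all $g$. So the $G$-average of $\Psi$ extends $f$ and satisfies the same bound. For $f\in\mathcal Y_t$, apply this to $f(\cdot/t)$ and rescale. The constants are uniform for $\frac12\le t<1$.

**(ii)** Write $f=\hat u\in\mathcal Y$ and put $u^t(x)=t^{-\dim E}u(x/t)$. For $\frac12\le t<1$ we have $\widehat{u^t}=f(t\,\cdot)\in\mathcal Y_t$ and $\|\partial_t^\ell u^t\|_{C^a}\le c\|u\|_{C^{a+\ell}}$.

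Solve a Vandermonde system to find $c_1,\dots,c_\ell$ with $\sum_ic_i=1$ and $\sum_ic_ii^m=0$ for $0<m<\ell$. Choose $j_0$ with $2\ell\varepsilon_{j_0}\le\frac12$, and put $v_j=\sum_ic_iu^{1-2i\varepsilon_j}$ for $j\ge j_0$. Taylor's formula at $t=1$ gives, for every $a$,

$$\|v_j-u\|_{C^a}\le c\,\varepsilon_j^\ell\|u\|_{C^{a+\ell}}.$$

Set $v_j=0$ for $j<j_0$. Then $y_j=\hat v_j-\hat v_{j-1}$ is the required decomposition.

Lemma 5 now gives the range formula. If $\mathcal A=\mathbb C[E]^H$, the range is therefore $PW_{D'}^H$.

Conversely, suppose the range is $PW_{D'}^H$, and take $\chi$ as in Lemma 5. For homogeneous $p\in\mathbb C[E]^H$, the function $p\,\hat\chi|_{E_{\mathbb C}}$ is in the range, so its lowest Taylor term $p$ lies in $\mathcal A$. For homogeneous $p\in\mathcal A$, the same function is in the range, so $p$ is $H$-invariant. ∎

## 4. Analysis on the torus

### 4.1 Standard facts

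For $\xi\in\mathfrak a$, the Cherednik operator $Y_\xi$ is given by

$$iY_\xi=\partial_\xi+\frac12\sum_{\alpha>0}k_\alpha\langle\alpha,\xi\rangle\Big(\cot\frac{\langle\alpha,x\rangle}2\,(1-s_\alpha)-i\,s_\alpha\Big),\tag{3}$$

where $s_\alpha$ acts by reflection of the variable. We use the following facts from [Op, §§2–3] and [HS]. Those in (F1) are collected in [LR, §§2–3].

**(F1)** The $Y_\xi$ commute, act continuously on $C^\infty(T)$, and are symmetric in $L^2(T,\delta)$. There is an orthogonal basis of trigonometric polynomials $e_\nu$ ($\nu\in\Lambda$) with $e_\nu(0)=1$ and $Y_\xi e_\nu=\langle\nu^*,\xi\rangle e_\nu$. Here $\nu^*\in W(\mu+\rho)$ whenever $\nu\in W\mu$ and $\mu\in\Lambda^+$. We have $|e_\nu|\le1$. The derivatives of $e_\nu$ and the numbers $\|e_\nu\|_2^{-1}$ grow at most polynomially in $\nu$. The polynomial $\psi_\mu$ is the $W$-average of $e_\mu$, and lies in the span of the $e_\nu$ with $\nu\in W\mu$.

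These facts are usually stated for the lattice generated by the $2\pi\alpha^\vee$. They pass to $\Gamma$ because the frequencies of $e_\nu$ lie in $\nu+\mathbb Z\mathcal R$.

**(F2)** [Op, Theorem 3.15]. On a ball about $0$, independent of $\lambda$, there is a jointly analytic function $g_\lambda(x)$, entire in $\lambda$, with $g_\lambda(0)=1$ and $Y_\xi g_\lambda=\langle\lambda,\xi\rangle g_\lambda$. Its $W$-average $\varphi_\lambda$ is the hypergeometric function evaluated at $ix$. It satisfies

$$\varphi_{w\lambda}=\varphi_\lambda,\qquad\varphi_{\mu+\rho}=\psi_\mu\circ\operatorname{Exp},\qquad p(Y)\varphi_\lambda=p(\lambda)\varphi_\lambda\quad(p\in\mathbb C[\mathfrak a]^W).$$

Put $Z=\rho+\Lambda^+$. By (F1), the map $f\mapsto(\mu+\rho\mapsto\tilde f(\mu))$ is a topological isomorphism $C^\infty(T)^W\to\mathfrak s(Z)$. For invariant $p$, it turns $p(Y)$ into multiplication by $p$. In particular, $S:PW_D^W\to C^\infty(T)^W$ is continuous and $S(pF)=p(Y)SF$.

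### 4.2 An estimate on the whole cell

Let $\Omega=\{x:|\langle\alpha,x\rangle|<2\pi\text{ for all }\alpha\in\mathcal R\}$. We use the differential inequality method of de Jeu and Opdam [Op, §6], also used in [HO]. The point here is that the weight $\delta$ cancels the possible growth at $\partial\Omega$.

**Lemma 6.** *The function $\varphi_\lambda$ extends analytically to $\Omega$, remains entire in $\lambda$, and satisfies*

$$\delta(x)|\varphi_{\bar\lambda}(x)|\le c\exp\max_{w\in W}\langle\operatorname{Im}\lambda,wx\rangle\qquad(x\in\Omega,\ \lambda\in\mathfrak a_{\mathbb C}).$$

*Proof.* Put $v(t)=(g_\lambda(twx))_{w\in W}$ and $\theta_\beta=|\langle\beta,x\rangle|$. Apply the eigenvalue equation at $twx$ with $\xi=wx$, and substitute $\beta=\pm w^{-1}\alpha>0$ in the cotangent terms. This gives

$$v'=\Big(i\operatorname{diag}_w\langle\lambda,wx\rangle-\frac12\sum_{\beta>0}k_\beta\,\theta_\beta\cot\frac{t\theta_\beta}2\,(1-\sigma_\beta)+Q(x)\Big)v,\tag{4}$$

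where

$$(\sigma_\beta v)_w=v_{ws_\beta},\qquad(Q(x)v)_w=\frac i2\sum_{\alpha>0}k_\alpha\langle\alpha,wx\rangle v_{s_\alpha w}.$$

The function $\theta\cot(t\theta/2)$ is even in $\theta$ and has a removable singularity at $\theta=0$. So the coefficients of (4) are analytic for $0<t\le1$ and $x\in\Omega$.

Choose $t_0>0$ with $t_0\overline\Omega$ inside the ball of (F2), and solve (4) from $t_0$ to $1$. This continues $g_\lambda$ analytically to $\Omega$, with entire dependence on $\lambda$. The identities of (F2) persist by analyticity.

The matrix $Q$ is bounded on $\Omega$. Each $\sigma_\beta$ is a self-adjoint involution, so $0\le1-\sigma_\beta\le2$. Therefore

$$\frac12\frac d{dt}|v|^2\le\Big(\max_w\langle-\operatorname{Im}\lambda,wx\rangle+c+\sum_{\beta>0}k_\beta\max\Big\{0,-\theta_\beta\cot\frac{t\theta_\beta}2\Big\}\Big)|v|^2.$$

The integral of the last maximum over $0<t<1$ is $0$ if $\theta_\beta\le\pi$, and is $-2\log\sin(\theta_\beta/2)$ otherwise. Since $|v(0)|^2=|W|$, Gronwall's inequality gives

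$$|v(1)|\le c\,e^{\max_w\langle-\operatorname{Im}\lambda,wx\rangle}\prod_{\beta>0,\ \theta_\beta>\pi}\big(\sin(\theta_\beta/2)\big)^{-2k_\beta}.$$

Multiply by $\delta(x)$ and replace $\lambda$ by $\bar\lambda$. ∎

**Lemma 7.** *Let $D$ be a $W$-invariant body, and let $f\in C(T)^W$ be supported in $\operatorname{Exp}D$. There is a $W$-invariant entire function $I_Df$ with $I_Df(\mu+\rho)=\tilde f(\mu)$ and $\|I_Df\|_{0,D}\le c\|f\|_\infty$. The constant is independent of $D$.*

*Proof.* First we show that $\operatorname{Exp}D=\operatorname{Exp}(D\cap\overline\Omega)$. Among the points of $D$ in a given $\Gamma$-coset, choose $x$ of least norm. If $\langle\alpha,x\rangle>2\pi$, then $x-2\pi\alpha^\vee$ lies strictly between $x$ and $s_\alpha x$. It is then in $D$ and shorter than $x$, a contradiction.

Let $n(x)$ be the number of points in $(x+\Gamma)\cap D\cap\Omega$, and set

$$I_Df(\lambda)=\int_{D\cap\Omega}\frac{f(\operatorname{Exp}x)}{n(x)}\,\overline{\varphi_{\bar\lambda}(x)}\,\delta(x)\,dx.\tag{5}$$

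Lemma 6 gives holomorphy and the bound, and (F2) gives invariance. Since $\partial\Omega$ has measure zero, $\operatorname{Exp}(D\cap\Omega)$ has full measure in $\operatorname{Exp}D$. Hence (5) equals $\tilde f(\mu)$ at $\lambda=\mu+\rho$. ∎

### 4.3 The support of $SF$

Fix a $W$-invariant body $D$. Let $q(x)=\inf\{t>0:x\in tD\}$, and define

$$d(\operatorname{Exp}x)=\min_{\gamma\in\Gamma}q(x+\gamma).$$

The function $d$ is $W$-invariant and Lipschitz, say with constant $L$. We have $\{d<1\}=\operatorname{Exp}(\operatorname{int}D)$ and $\{d\le t\}=\operatorname{Exp}(tD)$. Also $d(y+t\xi)\le d(y)+tq(\xi)$ for $t\ge0$.

**Lemma 8.** $S(PW_D^W)\subset\mathcal C_D$.

*Proof.* We adapt the classical energy proof of finite propagation speed. Define $U_\xi e_\nu=e^{-i\langle\nu^*,\xi\rangle}e_\nu$. By (F1), $U_\xi$ acts on $C^\infty(T)$ and depends smoothly on $\xi$. We claim that

$$\operatorname{supp}u\subset\{d\le a\}\quad\Longrightarrow\quad\operatorname{supp}U_\xi u\subset\{d\le a+q(\xi)\}.\tag{6}$$

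Convolve $d$ with a nonnegative radial mollifier of radius $\eta$. The result $d_\eta$ is smooth and $W$-invariant, with $|d_\eta-d|\le L\eta$ and $\partial_\xi d_\eta\le q(\xi)$. Let $\vartheta\ge0$ be smooth and nondecreasing, with zero set $(-\infty,a+L\eta]$. Put $\chi_t=\vartheta(d_\eta-tq(\xi))$.

Since $\chi_t$ is $W$-invariant, (3) gives $[iY_\xi,\chi_t]=\partial_\xi\chi_t$. By symmetry of $Y_\xi$,

$$\frac d{dt}\int_T\chi_t|U_{t\xi}u|^2\delta\,dx=\int_T(\partial_t\chi_t+\partial_\xi\chi_t)|U_{t\xi}u|^2\delta\,dx\le0.$$

The nonnegative integral on the left vanishes at $t=0$, hence at $t=1$. Letting $\eta\to0$ proves (6).

Now let $g$ be smooth, $W$-invariant and supported in $tD$, with $t<1$. Choose nonnegative $u_\eta\in C^\infty(T)^W$ supported in $\{d\le\eta\}$, with $\int u_\eta\delta\,dx=1$. By (F1) and the invariance of $\hat g$,

$$\int g(\xi)U_\xi u_\eta\,d\xi=\sum_{\mu\in\Lambda^+}\hat g(\mu+\rho)\,\tilde u_\eta(\mu)\frac{\psi_\mu}{\|\psi_\mu\|_2^2}.$$

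By (6), the left side is supported in $\{d\le t+\eta\}$. The right side converges uniformly to $S\hat g$ as $\eta\to0$, since $|\tilde u_\eta(\mu)|\le1$ and $\tilde u_\eta(\mu)\to1$. So $S\hat g$ is supported in $\{d\le t\}$. Such $\hat g$ are dense in $PW_D^W$, and $\mathcal C_D$ is closed. ∎

### 4.4 Decomposing flat functions

When translates of $D$ overlap, we need to know that points where $d$ is nearly $1$ are close to $\{d\ge1\}$.

**Lemma 9.** *Let $q_1,\dots,q_m$ be real-valued convex functions on a Euclidean affine space $X$. Put $d=\min_iq_i$, and let $B\subset X$ be bounded. There are $\eta,c>0$ such that every $y\in B$ with $1-\eta\le d(y)<1$ is within distance $c(1-d(y))$ of a point where $d\ge1$.*

*Proof.* We induct on $\dim X$. In dimension zero the statement is vacuous for small $\eta$.

Put $O_i=\{q_i<1\}$. Consider an index set $J$ for which the $O_i$, $i\in J$, are nonempty but have no common point. Separate the open convex set $\prod_{i\in J}O_i$ from the diagonal of $X^J$, as in the Dubovitskii–Milyutin lemma. After adjusting constant terms, this gives affine functions $L_{J,i}$, not all zero, such that

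$$\sum_{i\in J}L_{J,i}=0,\qquad L_{J,i}\ge0\ \text{ on }O_i.$$

Each nonzero $L_{J,i}$ is positive on the open set $O_i$. Let $\mathcal H$ be the finite family of zero hyperplanes of the nonconstant $L_{J,i}$, for all such $J$.

Let $\sigma$ be a component of $X\setminus\bigcup\mathcal H$, and put $J_\sigma=\{i:O_i\cap\sigma\ne\emptyset\}$. The $O_i$ with $i\in J_\sigma$ have a common point $z_\sigma$. Otherwise every nonzero $L_{J_\sigma,i}$ would be positive throughout $\sigma$, although their sum is zero. Choose $\kappa>0$ such that $q_i(z_\sigma)\le1-\kappa$ for all $\sigma$ and all $i\in J_\sigma$.

Let $y\in B\cap\sigma$ satisfy $1-\kappa/2\le d(y)<1$, and put $y_t=y+t(y-z_\sigma)$ for $t\ge0$. For $i\in J_\sigma$, convexity gives

$$q_i(y_t)\ge q_i(y)+t\big(q_i(y)-q_i(z_\sigma)\big)\ge d(y)+t\kappa/2.$$

All other $q_i$ are at least $1$ on $\overline\sigma$. So for some $t\le2(1-d(y))/\kappa\le1$, either $d(y_t)\ge1$, or $y_t$ lies on a hyperplane of $\mathcal H$ and $d(y_t)\ge d(y)$.

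The distance travelled is at most $c(1-d(y))$, and these points $y_t$ lie in a fixed bounded set. In the first case we are done. In the second case, and when $y$ itself lies on a hyperplane of $\mathcal H$, apply the induction hypothesis to that hyperplane. ∎

**Lemma 10.** *Every $f\in\mathcal C_D$ is a sum $\sum_{j\ge3}f_j$, convergent in $C^\infty(T)^W$, with $\operatorname{supp}f_j\subset\{d\le1-2\varepsilon_j\}$ and*

$$\|f_j\|_{C^a}\le c_{a,\ell}\,\varepsilon_j^\ell\|f\|_{C^{a+\ell}}\qquad\text{for all }a,\ell.$$

*Proof.* Let $\chi_j$ be the convolution of the indicator of $\{d\le1-3\varepsilon_j\}$ with a fixed radial mollifier scaled to radius $\varepsilon_j/L$. It is $W$-invariant, equals $1$ on $\{d\le1-4\varepsilon_j\}$, and is supported in $\{d\le1-2\varepsilon_j\}$. Its derivatives of order $s$ are $O(\varepsilon_j^{-s})$.

Put $f_3=\chi_3f$ and $f_j=(\chi_j-\chi_{j-1})f$ for $j>3$. The series converges pointwise to $f$, and for $j>3$ we have $1-8\varepsilon_j\le d<1$ on $\operatorname{supp}f_j$.

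On the $1$-neighborhood of a bounded fundamental domain, $d\circ\operatorname{Exp}$ is a minimum of finitely many convex functions. By Lemma 9, for large $j$ every point of $\operatorname{supp}f_j$ is within $c\varepsilon_j$ of a point where $f$ is flat. Taylor's formula then bounds the derivatives of $f$ of order $s\le a$ on $\operatorname{supp}f_j$ by $c\,\varepsilon_j^{a+\ell-s}\|f\|_{C^{a+\ell}}$.

Leibniz's rule gives the estimate for large $j$. The finitely many other $j$ are absorbed in the constant. The estimate implies convergence in $C^\infty$. ∎

## 5. Proof of Theorem 2

**Surjectivity.** Identify $C^\infty(T)^W$ with $\mathfrak s(Z)$. Put $\mathcal Y=\mathcal C_D$, and let $\mathcal Y_t$ consist of the invariant smooth functions supported in $\operatorname{Exp}(tD)$. Multiplication by $\langle\lambda,\lambda\rangle$ is a polynomial in the $Y_\xi$, so it preserves $\mathcal Y_t$ by (3).

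Lemma 8 gives $PW_D^W|_Z\subset\mathcal Y$. Lemma 7, applied to $tD$, gives hypothesis (i) of Lemma 5, and Lemma 10 gives (ii). This proves (a).

**Injectivity.** Suppose that $\operatorname{Exp}$ is injective on $\operatorname{int}D$. Then $\operatorname{int}D\subset\Omega$. Indeed, if $x\in\operatorname{int}D$ and $\langle\alpha,x\rangle\ge2\pi$, then $x-2\pi\alpha^\vee\in[x,s_\alpha x]\subset\operatorname{int}D$, a contradiction. So $n=1$ almost everywhere in (5), and $I=I_D$ becomes

$$If(\lambda)=\int_{\operatorname{int}D}f(\operatorname{Exp}x)\,\overline{\varphi_{\bar\lambda}(x)}\,\delta(x)\,dx.\tag{7}$$

For $f\in\mathcal C_D$ and invariant polynomials $p$, we have

$$I(p(Y)f)=p\cdot If.\tag{8}$$

To see this, suppose first that $f$ is compactly supported in $\operatorname{Exp}(\operatorname{int}D)$. Multiply $\varphi_{\bar\lambda}$ by an invariant cutoff in $\operatorname{int}D$ that equals $1$ near the lifted support of $f$, and regard the product as a smooth function on $T$. Then (8) follows from symmetry of the $Y_\xi$ and (F2). The general case follows from Lemma 10 and continuity.

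Fix $\lambda\in\mathfrak a_{\mathbb C}$. Writing $g^W$ for the $W$-average of $g$, define a distribution $u$ on $\operatorname{int}D$ by

$$u(g)=\big(IS\,\widehat{g^W}\big)(\lambda).$$

It is $W$-invariant. By (8) and $S(pF)=p(Y)SF$, it satisfies $p(i\partial)u=p(\lambda)u$ for all invariant $p$. Taking $p=\langle\cdot,\cdot\rangle$ shows, by ellipticity, that $u$ is real analytic.

For an arbitrary polynomial $P$, invariance gives

$$(P(i\partial)u)(0)=(P^W(i\partial)u)(0)=P^W(\lambda)u(0).$$

So $u$ is determined by the number $a(\lambda)=u(0)$, and

$$u(x)=\frac{a(\lambda)}{|W|}\sum_{w\in W}e^{-i\langle w\lambda,x\rangle}.$$

By density and continuity, $ISF=aF$ pointwise for every $F\in PW_D^W$.

Choose $F_0\in PW_D^W$ with $F_0(\rho)\ne0$. The entire function $ISF_0$ is not zero, since $ISF_0(\rho)=F_0(\rho)$. If $SF=0$, then $aF=0$, so

$$F\cdot ISF_0=aFF_0=0.$$

Hence $F=0$. Thus $S$ is bijective, and it is a topological isomorphism by the open mapping theorem.

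Its inverse is the integral (7). Indeed, the basic invariants $p_i$ have no common zero except $0$, so $(1+|\lambda|)^N\le c\,(1+\sum_i|p_i(\lambda)|^N)$. Then (8) and Lemma 7 give $If\in PW_D^W$ and $SIf=f$.

**Failure of injectivity.** Suppose $x_0$ and $x_0+\gamma$ lie in $\operatorname{int}D$, with $0\ne\gamma\in\Gamma$. Choose a nonzero test function $h$ supported so near $x_0$ that

$$\Phi(\lambda)=\hat h(\lambda)\big(1-e^{-i\langle\lambda-\rho,\gamma\rangle}\big)$$

belongs to $PW_D$. This function is nonzero and vanishes on $\rho+\Lambda$. Choose a strictly dominant $\nu\in\Lambda$, and for $m\in\mathbb N$ put

$$F_m(\lambda)=\sum_{w\in W}\Phi(w\lambda-m\nu)\in PW_D^W.$$

For $\lambda\in Z$, the term $w=1$ vanishes. For $w\ne1$, the point $w\lambda$ lies in a closed Weyl chamber that does not contain $\nu$. Hence $|w\lambda-m\nu|\ge c(|\lambda|+m)$ with $c>0$. It follows that $F_m|_Z\to0$ in $\mathfrak s(Z)$, that is, $SF_m\to0$.

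On the other hand, $F_m(\lambda+m\nu)\to\Phi(\lambda)$ for each real $\lambda$, so $\|F_m\|_{0,D}\not\to0$. If $S$ were injective, part (a) and the open mapping theorem would give it a continuous inverse, a contradiction. ∎

## 6. Symmetric spaces and their limits

**Proof of Corollary 3.** Let $\mathfrak a$ be a Cartan subspace of $M$, and write the restricted roots as $i\beta$, $\beta\in\Sigma$, with multiplicities $m_\beta$. Take

$$\mathcal R=2\Sigma,\qquad k_{2\beta}=m_\beta/2,\qquad\Gamma=\{x\in\mathfrak a:\exp(x)\cdot o=o\}.$$

Then $T$ is a maximal flat torus, $\delta\,dx$ is the radial part of the invariant probability measure, and the spherical functions restrict to the $\psi_\mu$ [HS; OS, §§3, 6].

Smooth $K$-invariant functions on $M$ are exactly those with rapidly decreasing spherical coefficients [OS, §3]. So restriction is a topological isomorphism $C^\infty(M)^K\to C^\infty(T)^W$, and each $K$-orbit meets $T$ in one $W$-orbit.

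On a compact manifold, the functions flat outside an open set form the closure of the test functions in that set. Averaging gives the same statement for invariant functions. Hence $\mathcal C_D$ corresponds to the $K$-invariant functions flat outside $K\cdot\operatorname{Exp}(\operatorname{int}D)$. For $D=B_r$, this open set is the open metric ball of radius $r$.

Every geodesic from $o$ is $K$-conjugate to one in $T$, so $\operatorname{dist}(o,\operatorname{Exp}x)=\min_\gamma|x+\gamma|$. This gives the classical formula

$$R=\tfrac12\min_{0\ne\gamma\in\Gamma}|\gamma|.$$

Thus $\operatorname{Exp}$ is injective on $\operatorname{int}B_r$ exactly when $r\le R$, and Theorem 2 applies. For $r<R$, the set $\{\operatorname{dist}(o,\cdot)\ge r\}$ is the closure of $\{\operatorname{dist}(o,\cdot)>r\}$. Flatness on it is therefore equivalent to support in the closed ball. ∎

**Proof of Theorem 4.** The group $G_n$ is generated by $W_n$ and the stabilizer of the positive roots. An element $\sigma$ of that stabilizer fixes $\rho_n$, permutes $\Lambda_n^+$, and satisfies $\psi_{\sigma\mu}=\psi_\mu\circ\sigma^{-1}$. So $S_n$ is $G_n$-equivariant, and Theorem 2 gives topological isomorphisms

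$$S_n:PW_{D_n}^{G_n}\to\mathcal C_{D_n}^{G_n}.$$

By Theorem 1 and (1), restriction maps $PW_{D_{n+1}}^{G_{n+1}}$ onto $PW_{D_n}^{G_n}$. The $S_n$ thus identify two projective systems with continuous surjective maps. Their limits are topologically isomorphic. Successive lifting shows that each limit projects onto every level.

Now suppose the sequence is standard. Since $M_n$ is simply connected, $\Gamma_n$ is generated by the $2\pi\alpha^\vee$. Its open Voronoi cell is $\Omega_n$, so $\operatorname{Exp}$ is injective on $\Omega_n$, and $K_n\cdot\operatorname{Exp}\Omega_n$ is the complement of the cut locus.

The inradius of $\Omega_n$ is $R=\pi/\max_{\beta\in\Sigma_n}|\beta|$, which does not depend on $n$. Balls project onto balls of the same radius, so the statements about $B_r$ follow from Corollary 3.

It remains to check that $D_n=\overline{\Omega_n}$ is allowed. This is clear in constant rank. Otherwise, up to a common scale, $\overline{\Omega_n}$ is defined by

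- $|x_i-x_j|\le\pi$ and $\sum_i x_i=0$, in type $A$;
- $|x_i|+|x_j|\le\pi$ for $i\ne j$, in types $B$ and $D$;
- $|x_i|\le\pi/2$, in types $C$ and $BC$.

Projection deletes coordinates and, in type $A$, subtracts the mean of those that remain. It preserves these inequalities. Adding zero coordinates also preserves them; in type $A$ this holds because $\min_ix_i\le0\le\max_ix_i$. Hence $\overline{\Omega_{n+1}}$ projects onto $\overline{\Omega_n}$. ∎
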